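# Homology of a lattice splits along complements in degree two

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Faridi asked whether a nonzero top Betti number of a monomial ideal in homological degree $a+b$ forces nonzero Betti numbers in degrees $a$ and $b$ at two complementary elements of the lcm-lattice. We prove that it does when $\min(a,b)\le 2$, for every finite lattice and every field. This settles the question for projective dimension at most five. For arbitrary $a$ and $b$ we prove it for lattices of length $a+b$ and for minimal resolutions with an associative product. The remaining cases with $a,b\ge 3$ are left open.

## 1. Introduction

Homology in a finite lattice forces complements to exist. H. Crapo [Cr] showed that the Möbius number vanishes once a single element has no complement. K. Baclawski [Ba] and A. Björner [Bj] improved the conclusion to acyclicity and contractibility. D. Kozlov [Ko] explained these results combinatorially: after the complements of any one proper element are set aside, the rest can be dismantled, one atom or coatom at a time, by passing to links and deletions.

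None of these theorems says which homology the complements carry. S. Faridi [Fa] asked for such a statement; see also Questions 2.1 and 2.2 of [FS]. *Suppose that $\tilde H_{a+b-2}(\hat0,\hat1)\neq0$, with $a,b\ge1$. Are there complements $x$ and $y$ such that $\tilde H_{a-2}(\hat0,x)\ne0$ and $\tilde H_{b-2}(\hat0,y)\neq0$?* Her motivation was the subadditivity of maximal shifts of monomial ideals. She gave a positive answer for facet ideals of simplicial forests.

Faridi and M. Shahada [FS] then treated squarefree ideals in $n$ variables in the single homological degree $a+b=n-d+1$, where $d$ is the least degree of a generator.

Subadditivity itself was proved by J. Herzog and H. Srinivasan [HS] for $a=1$, and by L. Katthän [Ka] when the minimal resolution is a differential graded algebra. The general case is due to K. Adiprasito, A. Björner, J. Hakavuori, M. Margaritis and V. Welker [ABHMW]. Their theorem is the closest to ours: *there are $x$ and $y$ with the required homology and with $x\vee y=\hat1$.* It does not control $x\wedge y$.

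Our aim is to obtain $x\wedge y=\hat0$ as well. We do so for all lattices when $\min(a,b)\le2$, and for all $a,b$ in two further situations. **We do not settle Faridi's question in general for $a,b\ge3$.**

The main tool is a chain-level statement, resembling Kozlov's theorem, that everything cancels except the complements of a chosen element. In this form it keeps track of homological degrees. The case $a=1$, a homological version of Weisner's theorem [We], is then immediate, and the work lies in the case $a=2$. The idea of testing a cycle against products of chains, used at the end of that case, comes from [ABHMW].

## 2. The theorem

Throughout, $L$ is a finite lattice with $\hat0\neq\hat1$, and $\Bbbk$ is a field. The homology of an open interval is the reduced homology of its order complex over $\Bbbk$. Elements $x,y$ are **complements** if $x\wedge y=\hat0$ and $x\vee y=\hat1$. For $w\in L$ we write
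$$J(w)=\{x\in L: x\wedge w=\hat0\}.$$
This is an order ideal.

**Definition 2.1.** An element $x\ne\hat0$ **has degree** $j$ if $\tilde H_{j-2}(\hat0,x)\neq0$. The element $\hat0$ has degree $0$.

An element may have several degrees, or none. The elements of degree $1$ are the atoms. An element $x$ has degree $2$ exactly when $(\hat0,x)$ has at least two connected components.

**Definition 2.2.** An **$L$-graded complex** is a finite-dimensional chain complex $C$ over $\Bbbk$, in nonnegative degrees, with decompositions $C_j=\bigoplus_{x\in L}C_j^x$ such that
$$d(C^x)\subseteq C(x):=\bigoplus_{x'\le x}C^{x'}.$$
Elements of $C^x$ have **label** $x$. We also require $C_0=C(\hat0)=\Bbbk\cdot1$. A **morphism** $C\to D$ is a chain map that fixes $1$ and sends each $C(x)$ into $D(x)$.

We call $C$ a **resolution** if $C(u)$ is acyclic for all $u\neq\hat0$. It is **minimal** if $d$ strictly lowers labels.

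For an order ideal $J$, let $C^J$ be the subcomplex spanned by the labels in $J$. We label a tensor product by joins, so that $(C\otimes D)(u)=C(u)\otimes D(u)$. We need three standard facts.

**(F1)** There is a minimal resolution $F$, and $F_j^x\ne0$ exactly when $x$ has degree $j$. One may take the synor complex of $L\setminus\{\hat0\}$ from [ABHMW, Section 3], shifted by one. For lcm-lattices this goes back to [GPW].

**(F2)** Every $L$-graded complex has a morphism to every resolution $R$, unique up to a homotopy that does not raise labels. Both the morphism and the homotopy are built by induction on the degree, using the acyclicity of the $R(x)$. By minimality, a morphism $F\to F$ therefore differs from the identity only by terms of strictly lower label, and is invertible. Hence every morphism $\pi:R\to F$ from a resolution has a right inverse $\iota:F\to R$.

**(F3)** If $0\ne f\in F_j^x$ and $j\ge1$, then $df\neq0$. Otherwise $f$ would be a boundary in $F(x)$, whereas such boundaries have no component of label $x$.

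We can now state the result.

**Theorem 2.3.** *Let $a,b\ge1$, and suppose that $\hat1$ has degree $a+b$. Assume one of the following.*

1. *$\min(a,b)\le2$.*
2. *The longest chain in $L$ has length $a+b$.*
3. *There is a morphism $F\otimes F\to F$ that is an associative product with unit $1$.*

*Then there are complements $x,y\in L$ such that $x$ has degree $a$ and $y$ has degree $b$.*

**Note.** Let $L$ be the lcm-lattice of a monomial ideal $I$ in a polynomial ring $S$. By [GPW], a monomial $m\in L$ has degree $j$ exactly when $\beta_{j,m}(S/I)\neq0$.

Part 1 thus answers Faridi's question for every ideal when $a+b\le5$, and completely when $S/I$ has projective dimension at most five.

Part 2 covers all Cohen–Macaulay lattices. It also contains the case treated in [FS], since there the lcm-lattice has length at most $n-d+1$.

Part 3 applies when $I$ is squarefree and its minimal free resolution is a multigraded differential graded algebra. Indeed, a squarefree divisor of $mm'$ divides $\operatorname{lcm}(m,m')$, so setting the variables equal to $1$ gives the required product on $F$.

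**Proof of Theorem 2.3.** Put $k=a+b$, and fix $0\ne z\in F_k^{\hat1}$. All cases rest on the following claim.

**Claim 1.** *For every $w\in L$, the complex $R_w=F^{J(w)}\otimes F(w)$ is a resolution.*

**Proof of Claim 1.** Let $u\ne\hat0$. Then
$$R_w(u)=F^{J(w)}(u)\otimes F(u\wedge w).$$
If $u\wedge w\neq\hat0$, the second factor is acyclic. If $u\wedge w=\hat0$, the first factor equals $F(u)$ and is acyclic. ∎

The same holds with the two factors interchanged. Observe that if $f\otimes g\in R_w$ has label $\hat1$, then the label of $f$ is a complement of $w$.

The statement is symmetric in $a$ and $b$, so four cases suffice.

### Case 1. $a=1$.

Let $e$ be an atom. The complex $F(e)$ is spanned by $1$ and one element of degree $1$, which we also call $e$. By (F2), $R_e$ contains a nonzero tensor $f\otimes g$ of degree $k$ and label $\hat1$. Since $\hat1\notin J(e)$, we may take $g=e$. The label of $f$ is then a complement of $e$ of degree $k-1$.

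### Case 2. $a=2$.

Suppose that no element of degree $2$ has a complement of degree $b$. We shall contradict the minimality of $F$.

Let $Y$ be the set of labels occurring in the boundaries $df$, where $f\in F^w_{b+1}$ and $w\neq\hat1$. Every $y\in Y$ has degree $b$ and satisfies $\hat0<y<\hat1$. For $u\in L$ put
$$Y(u)=\{y\in Y: u\vee y=\hat1\}.$$
Let $\Gamma$ be the graph whose vertices are the atoms $p$ with $Y(p)=\emptyset$. Two vertices $p,q$ are adjacent when $Y(p\vee q)=\emptyset$.

Call an element **large** if it lies above at least two atoms. A **line** is a minimal large element, and a **point** is an atom lying below some line. Every large element lies above a point. We record two observations.

**(A)** *Let $e$ be an atom, and let $v$ be minimal among the large elements above $e$. Then $[e,v)$ is a connected component of $(\hat0,v)$, and $e$ is its only atom. In particular, $v$ has degree $2$.*

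Indeed, no element of $[e,v)$ is large. So every element of $(\hat0,v)$ comparable to one of them is again above $e$.

**(B)** *Let $v$ have degree $2$, and let $y\in Y(v)$. Then $\hat0<v\wedge y<v$. Moreover, $y\in Y(e)$ for every atom $e$ of $(\hat0,v)$ outside the component of $v\wedge y$.*

Here $v\wedge y\neq\hat0$ because $v$ and $y$ are not complements, and $v\not\le y$ because $y\neq\hat1$. For $e$ in another component we have $e\vee(v\wedge y)=v$. Hence $e\vee y\ge v\vee y=\hat1$.

**Claim 2.** *If $t$ is a line, then $Y(t)=\emptyset$. In particular, all points are vertices of $\Gamma$.*

**Proof of Claim 2.** By (A), $t$ has degree $2$, so it has no complement of degree $b$. Suppose that $y\in Y(t)$. Choose $w\ne\hat1$ and $f\in F_{b+1}^w$ such that $y$ occurs in $df$.

By (B) there is an atom $p\le t\wedge y$. Since $y\le w\ne\hat1$, we have $t\not\le w$. So $t\wedge w$ is not large, and $p$ is the only atom below it.

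For an $L$-graded complex $C$, let $\overline C$ be the quotient of $C(w)$ by the span of the labels $x$ with $x\vee t\neq\hat1$. These labels form an order ideal, so $\overline C$ is a complex, and morphisms induce maps between such quotients.

Consider a tensor $g\otimes1$ or $g\otimes p$ that survives in $\overline{R_p}$, and let $x$ be the label of $g$. Since $p\le t$, we have $x\vee t=\hat1$. Since $x\le w$ and $p\not\le x$, we have $x\wedge t=\hat0$. Thus $x$ is a complement of $t$, and $g$ cannot have degree $b$.

It follows that $(\overline{R_p})_{b+1}$ is spanned by tensors $g\otimes1$. It also follows that their boundaries $dg\otimes1$ vanish in $\overline{R_p}$. By (F2), $\overline F$ is a direct summand of $\overline{R_p}$, so $d:\overline F_{b+1}\to\overline F_b$ is zero. But the component of $df$ with label $y$ survives in $\overline F$, a contradiction. ∎

**Claim 3.** *All points lie in the same connected component of $\Gamma$.*

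**Proof of Claim 3.** Colour each point by its component, and suppose that more than one colour occurs. Let $u$ be minimal among the elements above two points $p,q$ of different colours.

If $v<u$ is large, then all points below $v$ have the same colour, which we call the colour of $v$. Comparable large elements below $u$ have the same colour. Call an atom a **junction** if it lies below two large elements $v,v'<u$ of different colours.

We first show that a junction exists. If $p$ and $q$ were in different components of $(\hat0,u)$, then (B) would give $Y(u)=\emptyset$, and $p,q$ would be adjacent. So they are in the same component, and there are atoms
$$p=e_0,e_1,\dots,e_s=q$$
with $e_{i-1}\ne e_i$ and $e_{i-1}\vee e_i<u$. The first of these joins has the colour of $p$, and the last has the colour of $q$. Some $e_i$ is therefore a junction.

Choose a junction $e$ with $|Y(e)|$ as small as possible, and choose $v,v'$ as in the definition. Shrinking them does not change their colours, so we may assume that both are minimal among the large elements above $e$.

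The atom $e$ is not a point, as it would then have both colours. Choose points $r\le v$ and $r'\le v'$. By (A), $e$ and $r$ lie in different components of $(\hat0,v)$. Let $y\in Y(v)$. Since $Y(r)=\emptyset$, observation (B) places $v\wedge y$ in the component of $r$, and then gives $y\in Y(e)$. The same argument applies to $v'$. Hence
$$Y(v)=Y(e)=Y(v').\tag{2.1}$$

If $Y(e)=\emptyset$, then $r,e,r'$ is a path in $\Gamma$ joining points of different colours. This is impossible, so we can pick $y\in Y(e)$. Then $e\not\le y$. By (B) there are atoms
$$c\le v\wedge y,\qquad c'\le v'\wedge y.$$
They are distinct, since otherwise $v\wedge v'$ would be large and have both colours.

Thus $u\wedge y$ is large, and it is smaller than $u$ because it is not above $e$. Its colour differs from that of $v$ or from that of $v'$, say from that of $v$. Then $c$ is a junction. Since $c\le v\wedge y$, equation (2.1) gives
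$$Y(c)\subseteq Y(e)\setminus\{y\}.$$
This contradicts the choice of $e$. ∎

We now finish Case 2. Let $C$ be the augmented chain complex of $\Gamma$, shifted so that $1$ has degree $0$, vertices have degree $1$ and edges have degree $2$. Label a vertex $p$ by $p$ and an edge $pq$ by $p\vee q$. By (F2) there is a morphism $m:F\otimes C\to F$.

Write $dz=\sum_w z_w$, with $0\ne z_w\in F^w_{k-1}$. All these labels $w$ differ from $\hat1$. They are large, because $k-1\ge2$, and because $(\hat0,w)$ is empty or a cone when $w$ is above only one atom.

Fix a point $p$, and choose a point $p_w\le w$ for each $w$. By Claim 3 there are chains $\gamma_w\in C_2$ with $d\gamma_w=p-p_w$. Put
$$h=z\otimes p+(-1)^k\sum_w z_w\otimes\gamma_w .$$
Then
$$dh=(-1)^k\,z\otimes1+\sum_w z_w\otimes p_w+(-1)^k\sum_w dz_w\otimes\gamma_w .$$

The tensor $z_w\otimes p_w$ has label $w\neq\hat1$. The labels in $dz_w$ belong to $Y$, so by the definition of $\Gamma$ the last sum has no component of label $\hat1$ either.

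The restriction of $m$ to $F\otimes1$ is a morphism $F\to F$. By (F2), the component of label $\hat1$ in $d\,m(h)=m(dh)$ is therefore $(-1)^kz\neq0$. This contradicts the minimality of $F$.

### Case 3. The longest chain in $L$ has length $k$.

Start from $z$ and repeatedly take a nonzero homogeneous component of the boundary, which is possible by (F3). The labels obtained form a chain
$$\hat1=x_k>x_{k-1}>\dots>x_0=\hat0.$$
Each step is a covering relation, since no chain is longer. Put $y=x_b$. This element has degree $b$.

In any $L$-graded complex $C$, the label-preserving part of $d$ makes each $C^x$ a complex. If $x$ covers $x'$, the component $C^x\to C^{x'}$ of $d$ induces a connecting map
$$H_j(C^x)\to H_{j-1}(C^{x'}),$$
which is natural in $C$. The composite of these maps along $x_k>\dots>x_b$ is nonzero for $F$. It is then nonzero for $R_y$, of which $F$ is a summand.

Choose a homogeneous basis of $F$. We obtain basis tensors
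$$f_0\otimes g_0,\ \dots,\ f_a\otimes g_a$$
of $R_y$, each occurring in the boundary of the preceding one. The first has degree $k$ and label $\hat1$. The last has degree $b$ and label $y$.

The label of $f_a$ is at most $y$ and lies in $J(y)$. So $f_a=1$ and $g_a\in F_b^y$. The labels of $g_0,\dots,g_a$ are at most $y$ and weakly decrease, so they all equal $y$. By minimality, $g_0=\dots=g_a$. Hence $f_0$ has degree $a$, and its label is a complement of $y$.

### Case 4. $F$ has an associative product.

Let $\varphi$ be the projection of $F$ onto $F_k^{\hat1}$. Choose $y$ minimal such that
$$\varphi(F\cdot F_j^y)\neq0\quad\text{for some }j\ge b.$$
Such an element exists because $\varphi(1\cdot z)\ne0$. It is not $\hat0$, so there is an atom $e\le y$.

By Claim 1 and (F2), the multiplication $F(e)\otimes F^{J(e)}\to F$ has a right inverse. Therefore
$$F_j(y)\subseteq F_j^{J(e)}(y)+e\cdot F_{j-1}^{J(e)}(y).$$
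All labels in $F^{J(e)}(y)$ are strictly below $y$. Associativity and the minimality of $y$ now give
$$\varphi\big(F\cdot F_j(y)\big)=0\qquad\text{for all }j>b.\tag{2.2}$$
In particular, $y$ has degree $b$ and $\varphi(F_a\cdot F_b^y)\ne0$.

The multiplication $R_y\to F$ is surjective as well. Hence
$$F_a\cdot F_b^y\ \subseteq\ F_a^{J(y)}\cdot F_b^y+\sum_{j>b}F\cdot F_j(y).$$
By (2.2), some $x\in J(y)$ satisfies $\varphi(F_a^x\cdot F_b^y)\neq0$. This $x$ has degree $a$, and $x\vee y=\hat1$. ∎

**Note.** Without any of the three hypotheses, Claim 1 still gives a weaker conclusion. Take $y$ minimal among the elements having some degree at least $b$. By (F3), $y$ has degree $b$, and $F(y)$ vanishes in higher degrees. A tensor of degree $k$ and label $\hat1$ in $R_y$ then provides a complement of $y$ having some degree $a'\ge a$. What remains open is whether, for $a,b\ge3$, some element of degree $b$ always has a complement of degree exactly $a$.
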